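# A finitary axiomatisation of bideterministic context-free languages, via Park induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleene algebra proves every valid equation between regular expressions, but no recursively enumerable theory does the same once least fixed points are added. We show that Kozen's theorem nonetheless has an analogue for the languages that are deterministic context-free in both reading directions. The axioms of residuated lattices, together with Park's induction rule, prove every valid equation between deterministic presentations of such a language, whichever way each of them reads its input. In particular they prove all valid inclusions between deterministic visibly pushdown automata. We obtain finite induction invariants from a uniform version of the Stearns–Valiant regularity argument, followed by a minimisation step.

## 1. Introduction

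The equational theory of regular languages has two classical axiomatisations. Salomaa's [Sal66] uses uniqueness of guarded fixed points, a principle that is not preserved by substitution. Kozen's [Koz94a] uses only leastness, and so applies equally to relations and other models of programs. Leiß [Lei92] carried the second approach over to context-free grammars, written as *μ-expressions*, with Park's induction rule for least fixed points. The resulting algebras were developed in [EL05, GHK13].

Equality of context-free languages is $\Pi^0_1$-complete, so complete systems for all μ-expressions must be infinitary. Grathwohl, Henglein and Kozen [GHK13] gave an infinitary axiomatisation. Das and De [DD24] gave a non-wellfounded calculus, and asked for systems treating decidable or recursively enumerable fragments, naming visibly pushdown inclusion as a case of interest.

The natural fragment to consider is the deterministic one. Sénizergues [Sén01] proved it decidable by means of complete formal systems, later simplified by Stirling [Sti01] and Jančar [Jan10]. These systems are of Salomaa's kind, in that their soundness rests on induction over the length of words. Park's rule instead offers induction over the derivations of one grammar, and two equivalent grammars may give unrelated derivations to the same word. The closest algebraic results that we know concern simple recursion schemes [CV76], and visibly pushdown expressions with dedicated operators and axioms [BK09].

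**Contributions.** We work in the theory $\mathsf{RCA}$ of residuated lattices with Park's rule. It has no side conditions and no axioms about letters. Our main result (Theorem 6) is that $\mathsf{RCA}$ proves every valid equation between a left-to-right and a right-to-left deterministic expression.

It follows that all deterministic presentations of a *bideterministic* language are provably equal (Corollary 15). This class includes the visibly pushdown languages and the word problems of virtually free groups, and no synchronisation between the two automata is assumed. We deduce completeness for inclusions of deterministic visibly pushdown automata (Corollary 16). For bideterministic languages in general, equations cannot be replaced by inclusions (Proposition 17).

We fall short of the whole deterministic fragment. Equations between two left-to-right presentations of a language whose reversal is not deterministic are not covered.

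## 2. A syntax for deterministic grammars

Fix a finite alphabet $\mathcal A$. The **μ-expressions** are given by

$$e,f ::= 0 \mid 1 \mid X \mid a \mid e+f \mid ef \mid \mu X e .$$

A closed expression $e$ denotes a language $\mathcal L(e)$ in the usual way. By Bekić's construction, each component of the least solution of a finite system of polynomial inequalities is denoted by a μ-expression. We write $e^R$ for $e$ with all products reversed, and $L^R$ for the reversal of a language $L$.

**Definition 1 (Machines).** A **machine** has finite sets $Q$ of states and $\Gamma$ of stack symbols, a bottom symbol $\bot\in\Gamma$, and an entry state $\iota X\in Q$ for each $X\in\Gamma$. Stacks are written top first. Each **item** $(p,X)\in Q\times\Gamma$ does exactly one of the following.

- It **reads**: for each letter $a$ there is one move $(p,X\alpha)\xrightarrow{a}(q,X\alpha)$. A reading item may be declared **accepting**.
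- It **skips**: $(p,X\alpha)\to(q,X\alpha)$.
- It **pushes** some $Y\neq\bot$: $(p,X\alpha)\to(\iota Y,YX\alpha)$.
- It **pops**, provided $X\neq\bot$: $(p,X\alpha)\to(q,\alpha)$.

The last three kinds of move are **silent**, and we require that no silent run be infinite. The language $\mathcal L(c)$ of a configuration $c$ consists of the words leading from $c$ to an accepting item. The language of the machine is that of $(\iota\bot,\bot)$.

These are deterministic pushdown automata in a standard normal form, and they accept exactly the deterministic context-free languages [Har78]. An item is **live** if it is the item of a reachable configuration, and a stack symbol is live if it occurs in a live item.

**Definition 2 (Deterministic expressions).** The grammar of a machine $A$ has a nonterminal $D_{p,X}$ for each live item and $\Lambda_X$ for each live symbol. Its inequalities, ranging over live items, are:

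| | Inequality | Condition |
|---|---|---|
| (G1) | $1\le D_{\iota X,X}$ | |
| (G2) | $D_{p,X}\,a\le D_{q,X}$ | $(p,X)$ reads $a$ into $q$ |
| (G3) | $D_{p,X}\le D_{q,X}$ | $(p,X)$ skips to $q$ |
| (G4) | $D_{p,X}D_{r,Y}\le D_{q,X}$ | $(p,X)$ pushes $Y$, and $(r,Y)$ pops to $q$ |
| (G5) | $D_{p,X}\le\Lambda_X$ | $(p,X)$ is accepting |
| (G6) | $D_{p,X}\Lambda_Y\le\Lambda_X$ | $(p,X)$ pushes $Y$ |

Let $e_A$ be the μ-expression for $\Lambda_\bot$. We call expressions of the form $e_A$ **left-deterministic**, and those of the form $e_A^R$ **right-deterministic**. A language is **bideterministic** if it has expressions of both kinds.

This is the usual grammar of summaries. The nonterminal $D_{p,X}$ generates the words leading from $(\iota X,X\alpha)$ to $(p,X\alpha)$ without popping the displayed $X$, and $\mathcal L(e_A)=\mathcal L(A)$.

Write $\mathcal S_X$ for the set of reachable stacks with top symbol $X$. Say that $Y$ **sits on** $X$ if some live item $(p,X)$ pushes $Y$. A run that leaves $X$ on the stack does not depend on what lies below it, which gives:

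**Observation 3.** *If $(p,X)$ is live, then $D_{p,X}$ generates some word, and $(p,\alpha)$ is reachable for every $\alpha\in\mathcal S_X$. If $Y$ sits on $X$ and $\alpha\in\mathcal S_X$, then $Y\alpha\in\mathcal S_Y$.*

## 3. A finitary axiomatisation

**Definition 4 (Residuated Chomsky algebras).** The theory $\mathsf{RCA}$ has the following axioms.

- $(+,\wedge,0)$ is a lattice with least element $0$, and $(\cdot,1)$ is a monoid.
- $xy\le z\iff y\le x\backslash z\iff x\le z/y$.
- For each μ-expression $e(X)$, possibly with parameters,
$$e(\mu Xe)\le\mu Xe\qquad\text{and}\qquad e(z)\le z\implies\mu Xe\le z .$$

Thus $\mathsf{RCA}$ combines the Chomsky algebras of [GHK13] with the residuals and meets of action lattices [Pra90, Koz94b]. Languages form a model, as do binary relations and any other unital quantale. By Bekić's argument, Park's rule extends to systems: in every model, the least solution of a grammar lies below any other solution. Meets and residuals will occur only in our invariants, never in the equations being proved.

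**Lemma 5 (Regular reasoning).** *Let $(S_d)_{d\in\Delta}$ be a finite family of elements of a model of $\mathsf{RCA}$.*

1. *There is a map $U\mapsto\langle U\rangle$ from regular languages over $\Delta$ to the model that preserves $0,1,+,\cdot$ and sends $\{d\}$ to $S_d$.*
2. *Given a finite automaton over $\Delta$, let $V_s$ be the set of words leading from its initial state $s_0$ to $s$. If $z_sS_d\le z_{s'}$ for each transition $s\xrightarrow{d}s'$, then $z_{s_0}\langle V_s\rangle\le z_s$ for all $s$.*

*Proof.* As in [Pra90], put $x^*=\mu Y(1+xY)$. If $xz\le z$, then $z/z$ is a prefixed point of $Y\mapsto 1+xY$, so $x^*z\le z$. If $zx\le z$, then so is $z\backslash z$, and $zx^*\le z$. Taking $z=x^*$ in the first implication gives $x^*x\le x^*x^*\le x^*$.

Hence the model is a Kleene algebra, and (1) is Kozen's completeness theorem. Item (2) is the rule $zM\le z\Rightarrow zM^*\le z$ for the transition matrix $M$, which holds in every Kleene algebra [Koz94a]. ∎

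The main result of this paper is:

**Theorem 6 (Completeness).** *Let $e$ be left-deterministic and $f$ right-deterministic. Then*
$$\mathcal L(e)=\mathcal L(f)\iff\mathsf{RCA}\vdash e=f .$$

The implication from right to left is soundness of the language model. The next two sections prove the converse.

## 4. Regular configurations, uniformly

Stearns [Ste67] and Valiant [Val75] showed that loops can be removed from the stack of a deterministic pushdown automaton whose language is regular. We need a form of their argument in which one finite object serves every initial stack that has a regular language.

### 4.1 Terms

A **term** over an alphabet $\Delta$ and a finite set $I$ of variables is a possibly infinite tree. Each inner node carries a bit and has one child for each $d\in\Delta$, and each leaf is a variable. A term is **regular** if it has finitely many distinct subterms.

Let $T_\checkmark\subseteq\Delta^*$ be the set of addresses of inner nodes with bit $1$, and $T_i$ the set of addresses of the variable $i$. The **row** of $T$ is $(T_i)_{i\in I\cup\{\checkmark\}}$. Its entries are regular languages when $T$ is regular. We identify terms without variables with languages, so that substituting a tuple $t$ of languages gives

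$$T[t]=T_\checkmark\cup\bigcup_{i\in I}T_i\,t_i .$$

A substitution $N$ of terms for variables has a **matrix**, consisting of the rows of the terms $N_i$ together with the unit row at $\checkmark$. The row of $T[N]$ is the row of $T$ times this matrix. The following is immediate from the tree structure.

**Fact 7.** *$T[t]=T[t']$ iff $t_i=t'_i$ for all variables $i$ occurring in $T$. If $T$ is not a variable and $t,t'$ agree on all words of length $<n$, then $T[t],T[t']$ agree on all words of length $\le n$.*

### 4.2 Removing loops

**Lemma 8 (Uniform regularity).** *Let $(p,X)$ be an item of a machine over $\Delta$, with $X\ne\bot$. There is a regular term $N_{p,X}$ over the variables $Q$ such that, for every stack $\alpha$ for which $\mathcal L(p,X\alpha)$ is regular,*

$$\mathcal L(p,X\alpha)=N_{p,X}\big[(\mathcal L(q,\alpha))_{q\in Q}\big].$$

*Proof.* For $\sigma\in(\Gamma\setminus\{\bot\})^*$, let $T(q,\sigma)$ be the term describing all runs from $(q,\sigma)$. Its inner nodes are the reading configurations, with their acceptance bits, and it has the leaf $r$ wherever $\sigma$ has been exhausted in state $r$. Then
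$$\mathcal L(q,\sigma\alpha)=T(q,\sigma)[(\mathcal L(r,\alpha))_r].$$
The **type** of $\sigma$ records, for each $q$, the variables occurring in $T(q,\sigma)$ and whether $T(q,\sigma)$ is itself a variable. Types form a finite monoid under concatenation.

By the pigeonhole principle and Ramsey's theorem, there is an $\ell$ such that each $\sigma$ longer than $\ell$ factors as $\sigma_1\sigma_2\sigma_3\sigma_4$, where:

- $\sigma_2,\sigma_3,\sigma_4$ all begin with the same symbol $Z$, and $|\sigma_4|\ge2$;
- $\sigma_2$, $\sigma_3$ and $\sigma_2\sigma_3$ have the same type, which is therefore idempotent.

Suppose that $(q,\sigma)$ is reachable from $(p,X)$. Such a run passes through $(\iota Z,\sigma_4)$ and then $(\iota Z,\sigma_3\sigma_4)$, and never afterwards pops the symbols displayed. The part in between may be omitted or repeated, so $(q,\sigma_1\sigma_2\sigma_3^m\sigma_4)$ is reachable from $(p,X)$ for every $m\ge0$. We claim that, if $\mathcal L(p,X\alpha)$ is regular, then

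$$\mathcal L(q,\sigma_1\sigma_2\sigma_3\sigma_4\alpha)=\mathcal L(q,\sigma_1\sigma_2\sigma_4\alpha).\tag{1}$$

Let $R$ be the set of variables of $T(q,\sigma_1\sigma_2)$. Since $\sigma_2\sigma_3$ has the type of $\sigma_2$, the variables occurring in the terms $T(r,\sigma_3)$, for $r\in R$, are together exactly $R$. Put
$$t^m=(\mathcal L(r,\sigma_3^m\sigma_4\alpha))_{r\in R},\qquad\text{so that}\qquad t^{m+1}_r=T(r,\sigma_3)[t^m].$$
It suffices to show $t^0=t^1$.

Suppose not. By Fact 7, $t^m\neq t^{m+1}$ for all $m$. Let $n_m$ be the least length of a word on which they differ in some component. If $T(r,\sigma_3)$ is a variable $r'$, then idempotence gives $T(r',\sigma_3)=r'$, so $t^m_r=t^0_{r'}$ for all $m\ge1$. To all other components the second part of Fact 7 applies. Hence $n_{m+1}>n_m$ for every $m$.

It follows that the tuples $t^m$ are pairwise distinct, and so are the languages $T(q,\sigma_1\sigma_2)[t^m]$. These are all left quotients of $\mathcal L(p,X\alpha)$, contradicting its regularity. This proves (1).

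Now define $N_{p,X}$ in the same way as $T(p,X)$, with one change. Whenever a reading configuration has a stack longer than $\ell$, delete such a factor $\sigma_3$, chosen by a fixed rule, and repeat until the length is at most $\ell$. Every configuration so obtained is still reachable from $(p,X)$. Only finitely many of them label inner nodes, so $N_{p,X}$ is regular.

By (1) and induction on $|w|$, the configuration at address $w$, placed on top of $\alpha$, has language $w^{-1}\mathcal L(p,X\alpha)$. This gives the stated equation. ∎

Note that the construction of $N_{p,X}$ does not depend on $\alpha$. Only its correctness does.

## 5. Completeness: relating the two stacks

Throughout this section fix machines $A,B$ with $\mathcal L(A)=\mathcal L(B)^R=L$, and a model of $\mathsf{RCA}$ with an interpretation of the letters. We show that $e_A\le e_B^R$ holds in the model. We think of $B$ as reading words from right to left.

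The plan is to describe the language of each configuration of $A$ as a regular set of configurations of $B$, and then to make this description compositional in the stack of $A$.

### 5.1 Histories

Let $\Delta$ consist of the live items of $B$ and an end marker $\sharp$. A **history** is a word $d_1\cdots d_n\sharp$ over $\Delta$, with $n\geq1$ and $d_i=(p_i,X_i)$, such that $X_n=\bot$ and each $d_{i+1}$ pushes $X_i$. It stands for the configuration $(p_1,X_1\cdots X_n)$. It is **stable** if $d_1$ is a reading item. The stable histories form a regular language.

For an item $d$, let $S_d$ be the value in our model of the reversed expression $D_d^R$ of $B$, and put $S_\sharp=1$. This defines $\langle\cdot\rangle$ as in Lemma 5. Moves of $B$ rewrite the beginning of a history, and the reversals of (G1)–(G4) give an inequality for each:

| Move | Rewriting | Inequality |
|---|---|---|
| read $a$ | $(p,X)\mapsto(q,X)$ | $a\,S_{p,X}\le S_{q,X}$ |
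| skip | $(p,X)\mapsto(q,X)$ | $S_{p,X}\le S_{q,X}$ |
| push | $(p,X)\mapsto(\iota Y,Y)(p,X)$ | $S_{p,X}\le S_{\iota Y,Y}S_{p,X}$ |
| pop | $(r,Y)(p,X)\mapsto(q,X)$ | $S_{r,Y}S_{p,X}\le S_{q,X}$ |

For a stable history $\beta$, write $a\triangleright\beta$ for the stable history reached by reading $a$ and then making all silent moves. Let $\beta_0$ be the stable history reached silently from $(\iota\bot,\bot)\sharp$. Let $\mathrm{Acc}$ be the set of histories whose first item is accepting.

**Lemma 9 (Steps).** *We have $1\le\langle\beta_0\rangle$ and $\langle\mathrm{Acc}\rangle\le e_B^R$. Moreover, for each letter $a$ there are a finite set $\Omega_a$ of words of items, and disjoint regular languages $V_{a,\omega}$ for $\omega\in\Omega_a$ with prefix-free union, such that:*

1. *each stable history is of the form $\pi\beta'$ with $\pi\in V_{a,\omega}$ for some $\omega$, and then $a\triangleright\pi\beta'=\omega\beta'$;*
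2. *if $\pi\in V_{a,\omega}$ and $\omega\beta'$ is a history, then $\pi\beta'$ is a stable history;*
3. *$a\langle V_{a,\omega}\rangle\le\langle\omega\rangle$.*

*Proof.* The first inequality follows from (G1) and the table. For the second, take the automaton for $\mathrm{Acc}\,\sharp^{-1}$ that remembers the stack symbol $X$ of the last item read. Apply Lemma 5(2) with $z_{s_0}=1$ and $z_X=\Lambda_X^R$, using the reversals of (G5) and (G6).

Next consider the following deterministic automaton with a buffer. It first reads a reading item and puts the $a$-successor of that item in the buffer. It then applies silent moves inside the buffer for as long as it can. There are two possible outcomes.

- The buffer begins with a reading item, and the automaton stops.
- The buffer is a single popping item $(r,Y)$. The automaton then reads one more item, checks that it pushes $Y$, performs the pop, and resumes the silent moves.

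Each phase starts from a single item and terminates, so there are finitely many states. Let $\Omega_a$ be the set of buffers at which the automaton stops, and $V_{a,\omega}$ the set of words leading to $\omega$.

Item (1) holds by construction. Item (2) holds because $\pi$ and $\omega$ end in items with the same stack symbol. For item (3), apply Lemma 5(2) with $z_{s_0}=a$ and $z_\omega=\langle\omega\rangle$ for each buffer $\omega$, using the table. ∎

### 5.2 Kernels

By Observation 3, we may choose a word $h(d)\in\mathcal L(D_d^R)$ for each item $d\in\Delta$. Put $h(\sharp)=\varepsilon$ and extend $h$ to a morphism. On reading $h(\beta)$ from right to left, $B$ reaches the configuration of $\beta$.

For a configuration $c$ of $A$, define its **kernel**

$$K(c)=\{\beta\text{ a stable history}: h(\beta)\in\mathcal L(c)\}.$$

Silent moves of $A$ do not change the kernel. The next lemma is the only place where we use the hypothesis $\mathcal L(A)=\mathcal L(B)^R$.

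**Lemma 10 (Kernels).** *Let $c$ be a reachable configuration of $A$.*

1. *If $c$ is initial, then $K(c)=\mathrm{Acc}$.*
2. *If $c$ is accepting, then $\beta_0\in K(c)$.*
3. *If $c\xrightarrow{a}c'$, then $K(c')=\bigcup_{\omega\in\Omega_a}V_{a,\omega}\cdot\omega^{-1}K(c)$.*
4. *$K(c)$ is regular.*

*Proof.* Let $c$ be reached by the word $u$, so that $\mathcal L(c)=u^{-1}L$. Whether $uv\in L$ depends on $v$ only through the stable configuration that $B$ reaches on $v$.

Item (1) is now immediate. For (2), the words $\varepsilon$ and $h(\beta_0)$ lead $B$ to the same configuration. For (3), so do $a\,h(\beta)$ and $h(a\triangleright\beta)$. Hence $\beta\in K(c')$ iff $a\triangleright\beta\in K(c)$, and Lemma 9(1,2) gives the formula. Item (4) follows from (1) and (3) by induction along the run to $c$. ∎

### 5.3 Intermezzo: minimal representations

From now on, items and the sets $\mathcal S_X$ refer to $A$. Fix $k$ at least the length of $\beta_0$ and of every word in the sets $\Omega_a$.

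**Definition 11 (Representations).** A **representation** consists of:

- for each live $X$, a finite set $I_X$, and for each $\alpha\in\mathcal S_X$ an $I_X$-tuple $t(\alpha)$ of languages over $\Delta$;
- whenever $Y$ sits on $X$, an $I_Y$-tuple $N_{YX}$ of regular terms over $I_X$ such that
$$t(Y\alpha)=N_{YX}[t(\alpha)]\qquad\text{for all }\alpha\in\mathcal S_X;$$
- for each live $(p,X)$ and each $w\in\Delta^{\le k}$, a regular term $E^w_{p,X}$ over $I_X$ such that
$$w^{-1}K(p,\alpha)=E^w_{p,X}[t(\alpha)]\qquad\text{for all }\alpha\in\mathcal S_X.$$

**Lemma 12 (Existence).** *There is a representation.*

*Proof.* We build a machine $C$ over $\Delta$ that runs $A$ on the $h$-image of its input. Its states are triples $(p,v,\nu)$. Here $p$ is a state of $A$, $v$ is a suffix of some $h(w)$ with $|w|\le k$, and $\nu$ is a state of a complete deterministic automaton for the stable histories. With $X$ on top of the stack, $C$ behaves as follows.

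- If $(p,X)$ is silent, $C$ makes the same move, keeping $v$ and $\nu$.
- If $(p,X)$ reads and $v=av'$, then $C$ skips to $(q,v',\nu)$, where $q$ is the $a$-successor.
- If $(p,X)$ reads and $v=\varepsilon$, then $C$ reads, moving on $d$ to $(p,h(d),\nu\cdot d)$. This item is accepting iff $(p,X)$ is accepting and $\nu$ is final.

To comply with Definition 1, $C$ records $(v,\nu)$ in each symbol it pushes. It never consults this record, so stacks of $A$ may be regarded as stacks of $C$. Silent runs of $C$ are finite. If $\nu_w$ is the automaton state reached on $w$, then

$$\mathcal L((p,h(w),\nu_w),\alpha)=w^{-1}K(p,\alpha).$$

Let $I_X$ be the set of states $s$ of $C$ such that $\mathcal L(s,\alpha)$ is regular for all $\alpha\in\mathcal S_X$, and put $t(\alpha)_s=\mathcal L(s,\alpha)$. By Observation 3 and Lemma 10(4), the state $(p,h(w),\nu_w)$ belongs to $I_X$ when $(p,X)$ is live. We take this variable as $E^w_{p,X}$.

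Now let $Y$ sit on $X$ and let $s\in I_Y$. For each $\alpha\in\mathcal S_X$ the language $\mathcal L(s,Y\alpha)$ is regular, so Lemma 8 expresses it as $N_{s,Y}[(\mathcal L(s',\alpha))_{s'}]$. If $s'$ occurs in $N_{s,Y}$, then $\mathcal L(s',\alpha)$ is a left quotient of that language, for every such $\alpha$. Hence $s'\in I_X$, and we may take $N_{YX}=(N_{s,Y})_{s\in I_Y}$. ∎

A representation describes the moves of $A$ correctly only on the tuples $t(\alpha)$. For a finite proof we need identities between the terms themselves. We obtain them by eliminating dependent variables, an idea familiar from [Sén01, Jan10]. Since we are free to choose our invariants, the dependencies need only be true. They never have to be derived in $\mathsf{RCA}$.

Fix a representation for which $\sum_X|I_X|$ is least.

**Lemma 13 (Independence).** *If regular terms $T,T'$ over $I_X$ satisfy $T[t(\alpha)]=T'[t(\alpha)]$ for all $\alpha\in\mathcal S_X$, then $T=T'$.*

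*Proof.* Otherwise take a shortest address at which their labels differ. They cannot both have inner nodes there, since $\mathcal S_X$ is nonempty. So one has a variable $i$ there and the other has a subterm $H\ne i$, and $t(\alpha)_i=H[t(\alpha)]$ for all $\alpha\in\mathcal S_X$.

Let $H^*$ be the regular term over $I_X\setminus\{i\}$ obtained by redirecting each leaf $i$ of $H$ to the root. By Fact 7, the equation $z=H[i\mapsto z]$ has a unique solution once the other variables are given values. Hence $t(\alpha)_i=H^*[t(\alpha)]$ for all $\alpha\in\mathcal S_X$.

Substitute $H^*$ for $i$ in all terms over $I_X$, and drop the component $i$ from all $I_X$-tuples. The result is a smaller representation, a contradiction. ∎

### 5.4 The induction

Write $E_{p,X}$ for $E^\varepsilon_{p,X}$. Applying $\langle\cdot\rangle$ entrywise, let $R_{p,X}$ be the image in our model of the row of $E_{p,X}$, and $M_{YX}$ the image of the matrix of $N_{YX}$. Rows are compared entrywise.

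**Lemma 14 (Local inequalities).** *For live items of $A$, the following hold in the model.*

1. *If $(p,X)$ skips to $q$, then $R_{p,X}=R_{q,X}$.*
2. *If $(p,X)$ pushes $Y$, then $R_{p,X}=R_{\iota Y,Y}M_{YX}$.*
3. *If $Y$ sits on $X$ and $(r,Y)$ pops to $q$, then $R_{r,Y}M_{YX}=R_{q,X}$.*
4. *If $(p,X)$ reads $a$ into $q$, then $aR_{q,X}\le R_{p,X}$.*
5. *If $(p,X)$ is accepting, then $1\le R_{p,X}[\checkmark]$.*
6. *$R_{\iota\bot,\bot}[\checkmark]\le e_B^R$.*

*Proof.* Silent moves preserve kernels. So Lemma 13 gives the identities of terms
$$E_{p,X}=E_{q,X},\qquad E_{p,X}=E_{\iota Y,Y}[N_{YX}],\qquad E_{r,Y}[N_{YX}]=E_{q,X}$$
in the three respective cases. Taking rows and applying Lemma 5(1) yields (1)–(3).

Next, let $|w|<k$, and suppose $w$ does not contain $\sharp$. Then $w$ lies in no kernel. So, by Lemma 13, $E^w_{p,X}$ is the term with root bit $0$ and children $E^{wd}_{p,X}$. Consequently, for $w\in\Omega_a$ and for $w=\beta_0$,

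$$E^w_{p,X}\text{ is the subterm of }E_{p,X}\text{ at address }w.\tag{2}$$

For (4), consider the term that has $E^\omega_{p,X}$ at each address in $V_{a,\omega}$, and inner nodes with bit $0$ elsewhere. It is regular. By Lemma 10(3) and Lemma 13 it equals $E_{q,X}$. Writing $R^\omega$ for the image of the row of $E^\omega_{p,X}$, we get

$$aR_{q,X}=\sum_{\omega\in\Omega_a}a\langle V_{a,\omega}\rangle R^\omega\le\sum_{\omega\in\Omega_a}\langle\omega\rangle R^\omega\le R_{p,X},$$

by Lemma 9(3) and then (2).

For (5), Lemma 10(2) gives $\beta_0^{-1}K(p,\alpha)=\{\varepsilon\}$ for all $\alpha\in\mathcal S_X$. By Lemma 13, $E^{\beta_0}_{p,X}$ is the closed term $\{\varepsilon\}$. By (2), $\beta_0\in(E_{p,X})_\checkmark$, and $1\le\langle\beta_0\rangle$ by Lemma 9.

For (6), $(E_{\iota\bot,\bot})_\checkmark\subseteq\mathrm{Acc}$ by Lemma 10(1), and $\langle\mathrm{Acc}\rangle\le e_B^R$ by Lemma 9. ∎

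*Proof of Theorem 6.* Let $e=e_A$ and $f=e_B^R$ have the same language. In an arbitrary model, define

$$\widehat D_{p,X}=\bigwedge_{i\in I_X\cup\{\checkmark\}}R_{\iota X,X}[i]\,/\,R_{p,X}[i],\qquad\widehat\Lambda_X=R_{\iota X,X}[\checkmark].$$

Thus $x\le\widehat D_{p,X}$ iff $xR_{p,X}\le R_{\iota X,X}$. We check that these elements solve the grammar of $A$.

- (G1) is immediate, and (G3) follows from Lemma 14(1).
- For (G2), Lemma 14(4) gives $\widehat D_{p,X}\,aR_{q,X}\le\widehat D_{p,X}R_{p,X}\le R_{\iota X,X}$.
- For (G4), Lemma 14(3) and then 14(2) give
$$\widehat D_{p,X}\widehat D_{r,Y}R_{q,X}=\widehat D_{p,X}\widehat D_{r,Y}R_{r,Y}M_{YX}\le\widehat D_{p,X}R_{\iota Y,Y}M_{YX}=\widehat D_{p,X}R_{p,X}\le R_{\iota X,X}.$$
- For (G5), Lemma 14(5) gives $\widehat D_{p,X}\le\widehat D_{p,X}R_{p,X}[\checkmark]\le\widehat\Lambda_X$.
- For (G6), the $(\checkmark,\checkmark)$ entry of $M_{YX}$ is $1$, so $\widehat\Lambda_Y\le R_{p,X}[\checkmark]$ by Lemma 14(2). Hence $\widehat D_{p,X}\widehat\Lambda_Y\le\widehat\Lambda_X$.

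By Park's rule and Lemma 14(6), $e_A\le\widehat\Lambda_\bot\le e_B^R$.

The hypothesis on $A$ and $B$ is symmetric, so $e_B\le e_A^R$ also holds in every model. Reversing multiplication turns a model into a model, whence $e_B^R\le e_A$. Thus $e=f$ holds in every model of $\mathsf{RCA}$, and so is derivable. ∎

## 6. Consequences, complexity and further perspectives

**Equations in one direction.** A presentation in the opposite direction can serve as a cut formula, even if it is not given.

**Corollary 15.** *Let each of $e,f$ be left- or right-deterministic, and let $\mathcal L(e)$ be bideterministic. Then $\mathcal L(e)=\mathcal L(f)$ iff $\mathsf{RCA}\vdash e=f$.*

*Proof.* Suppose the languages are equal. If $e$ and $f$ have opposite directions, apply Theorem 6. Otherwise choose an expression $g$ of the opposite direction for the same language, and apply Theorem 6 to $e=g$ and $g=f$. The converse is soundness. ∎

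For example, the word problem of a virtually free group is deterministic context-free [MS83]. Over a generating set closed under inverses, its reversal is its image under inversion of letters, so it is bideterministic. Any two machines for it therefore have provably equal expressions.

**Visibly pushdown inclusions.** Fix a partition of $\mathcal A$ into calls, returns and internal letters. A machine is **visibly pushdown** if it starts at a reading item and makes exactly one silent move between consecutive reads. That move must be a push after a call, a pop after a return (a skip if the stack is $\bot$), and a skip otherwise.

**Corollary 16.** *For visibly pushdown machines $A,B$ over the same partition, $\mathcal L(A)\subseteq\mathcal L(B)$ iff $\mathsf{RCA}\vdash e_A\le e_B$.*

*Proof.* Visibly pushdown languages are deterministic, and their reversals are visibly pushdown with calls and returns exchanged [AM09]. So they are bideterministic.

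The two machines move in lockstep, so they have a product $A\times B$ accepting the intersection. If $\mathcal L(A)\subseteq\mathcal L(B)$, then Corollary 15 gives $e_A=e_{A\times B}$. Projection to the second component sends each inequality in the grammar of $A\times B$ to one in the grammar of $B$. So $e_{A\times B}\le e_B$ by Park's rule. The converse is soundness. ∎

**Complexity and inaxiomatisability.** Both derivability and inequivalence are recursively enumerable, so proof search in $\mathsf{RCA}$ decides the equations covered by Corollary 15. The restriction to equations there is necessary.

**Proposition 17.** *No sound recursively enumerable theory proves all valid inclusions between deterministic expressions for bideterministic languages.*

*Proof.* For a morphism $g$, let $L_g=\{u\#g(u)^R:u\ne\varepsilon\}$, with $\#$ a fresh letter. This language is deterministic in both directions, and so is its complement. The inclusion $L_g\subseteq\mathcal A^*\setminus L_{g'}$ holds iff the instance $(g,g')$ of Post's correspondence problem has no solution, which is a $\Pi^0_1$-complete condition. ∎

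**Comparison to [Sén01].** Sénizergues's systems cover all equations between automata reading in the same direction, and we do not use his theorem. Our derivations cover fewer such equations, but they also cover opposite directions and rely only on leastness. They remain derivations when arbitrary expressions are substituted for letters, including expressions whose language contains the empty word.

## 7. Conclusions

We have shown that Park induction, in the presence of meets and residuals, is complete for equations between deterministic presentations of bideterministic languages. This extends Kozen's theorem to a class of languages whose inclusion problem is undecidable. It also supplies a finitary system for the visibly pushdown inclusions raised in [DD24], when these are presented by deterministic automata.

The main question left open is whether $\mathsf{RCA}$ proves every valid equation between left-deterministic expressions. Our argument needs the right-to-left machine in order to make the kernels regular, and we do not see a substitute for it. It would also be useful to know whether meets and residuals can be eliminated, giving completeness for the algebras of [EL05], and whether there is a similar theorem for the μν-expressions of [DD24] over infinite words.
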